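\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}{Definition}

\def\qedf{\hfill $\Box$ \medskip}
\def\dist{{\rm dist}}
\def\St{{\rm St}}

\title{{\bf On equitable colorings of large degenerate graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is {\it equitable} if the sizes of its classes differ by at most one.
Bollob\'as and Guy showed that a tree whose maximum degree is small compared to its order
has an equitable $3$-coloring. Kostochka, Nakprasit and Pemmaraju extended this to
$d$-degenerate graphs, using $16d$ colors. We prove that $d+2$ colors suffice whenever $d+1$
is a prime power: there exist $\beta>0$ and $n_0$ such that every $d$-degenerate graph of
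order $n>n_0$ and maximum degree at most $n^{\beta}$ has an equitable $k$-coloring for
every $k\ge d+2$. The number of colors is best possible. For arbitrary $d$ we obtain the
asymptotically optimal bound $d+O(d^{0.525})$.
\end{abstract}

\section{Notation}\label{notation}

All graphs are finite and simple. The vertex set of a graph $H$ is $V(H)$ and its maximum
degree is $\Delta(H)$. For $M\subset V(H)$ we write $H[M]$ for the subgraph induced by $M$,
and $N(M)$ for the set of vertices having a neighbor in $M$. An {\it equitable
$k$-coloring} is a partition of $V(H)$ into $k$ independent sets whose sizes differ by at
most one.

A graph is {\it $d$-degenerate} if its vertices can be ordered so that each of them has at
most $d$ earlier neighbors. We always fix such an order. The earlier neighbors of $v$ are
its {\it parents}, and an {\it interval} is a set of consecutive vertices. A path is {\it
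increasing} if each of its vertices is a parent of the next one. We let $\dist(M,v)$ be the
least number of edges in an increasing path from $M$ to $v$. It is $0$ if $v\in M$, and
$\infty$ if there is no such path. Set
$$B_\rho(M)=\{v:\dist(M,v)\le \rho\},\qquad b_\rho(v)=|B_\rho(\{v\})|.$$

\section{Introduction}\label{intro}

We study how many colors are needed to color a large sparse graph equitably. Let us first
recall the main results in this direction. The classical one bounds the number of colors
by the maximum degree.

\begin{theorem}[Hajnal--Szemer\'edi 1970~\cite{HSz}]
Every graph $H$ has an equitable $k$-coloring for every $k>\Delta(H)$.
\end{theorem}

An ordinary coloring of a $d$-degenerate graph needs only $d+1$ colors, whatever the
maximum degree is. For equitable colorings degeneracy saves about half of the colors.

\begin{theorem}[Kostochka--Nakprasit 2003~\cite{KN}]
Let $d\ge 2$ and $\Delta\ge 27d$. Every $d$-degenerate graph of maximum degree at most
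$\Delta$ has an equitable $k$-coloring for every $k\ge(\Delta+d+1)/2$.
\end{theorem}

Stars show that the term $\Delta/2$ is necessary. However, a star has very few vertices
compared to its degree. For trees of larger order the dependence on $\Delta$ disappears.

\begin{theorem}[Bollob\'as--Guy 1983~\cite{BG}]\label{B-G}
Every tree $T$ with at least $3\Delta(T)-8$ vertices has an equitable $3$-coloring.
\end{theorem}

The same happens for all degenerate graphs.

\begin{theorem}[Kostochka--Nakprasit--Pemmaraju 2005~\cite{KNP}]\label{K-N-P}
Every $d$-degenerate graph of order $n$ and maximum degree at most $n/15$ has an equitable
$k$-coloring for every $k\ge 16d$.
\end{theorem}

Further results are surveyed in~\cite{KKX}. For large graphs of given chromatic number,
Marashdeh~\cite{M} recently gave a bound of order $\sqrt{\Delta/\ln\Delta}$.

Theorems~\ref{B-G} and~\ref{K-N-P} leave open how many colors a large $d$-degenerate graph
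really needs, even if its degrees are bounded.

\begin{definition}
Let $\kappa(d)$ be the least integer such that for every $\Delta$, every sufficiently large
$d$-degenerate graph of maximum degree at most $\Delta$ has an equitable $k$-coloring for
all $k\ge\kappa(d)$.
\end{definition}

A simple example gives $\kappa(d)\ge d+2$ (Proposition~\ref{lower}). The best upper bound
we know of in the literature is $\kappa(d)\le 16d$, from Theorem~\ref{K-N-P}. We will prove
the following, which allows the degree to grow as a power of $n$.

\begin{theorem}\label{main}
For every prime power $q$ there exist $\beta>0$ and $n_0$ such that if $H$ is a
$(q-1)$-degenerate graph of order $n>n_0$ and $\Delta(H)\le n^\beta$, then $H$ has an
equitable $k$-coloring for every $k\ge q+1$.
\end{theorem}

A $d$-degenerate graph is $(q-1)$-degenerate for every $q>d$. By a theorem of Baker, Harman
and Pintz~\cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for all large $x$.
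Hence we get:

\begin{corollary}\label{kappa}
If $d+1$ is a prime power, then $\kappa(d)=d+2$. In general, $\kappa(d)=d+O(d^{0.525})$.
\end{corollary}

For $d=1$ these are the three colors of Theorem~\ref{B-G}. We do not determine the exact
value of $\kappa(d)$ when $d+1$ is not a prime power. Our $\beta$ is very small, but for
$d\ge3$ a linear bound on the degree, as in Theorem~\ref{K-N-P}, does not suffice for $d+2$
colors (Proposition~\ref{largedegree}).

We deduce Theorem~\ref{main} from a stronger statement. It says that $q$ colors alone can
split any bounded number of sets almost evenly, once a small independent set is put aside.

\begin{theorem}\label{split}
For every prime power $q$, positive integer $r$ and $\varepsilon>0$ there exist $\beta>0$
and $n_0$ with the following property. Let $H$ be a $(q-1)$-degenerate graph of order
$n>n_0$ with $\Delta(H)\le n^\beta$, and let $A_1,\ldots,A_r\subset V(H)$. Then $V(H)$ can
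be partitioned into independent sets $Z,C_1,\ldots,C_q$ such that
$$|Z\cup N(Z)|\le\varepsilon n\qquad\mbox{and}\qquad
\left|\,|A_i\cap C_j|-\frac{|A_i|}{q}\,\right|\le\varepsilon n\quad\mbox{for all $i,j$.}$$
\end{theorem}

The closest earlier result of this type is due to Black, Cetin, Frick, Pacun and
Setiabrata~\cite{BCFPS}. They split several vertex sets among $q$ independent sets, with $q$
a prime power. Their splittings are more precise than ours, but their condition for general
graphs requires $q>2\Delta(H)$.

As in~\cite{BCFPS} and in Alon's necklace theorem~\cite{A}, we find the splitting by a
theorem of Borsuk--Ulam type. For this we need a symmetric family of colorings which changes
slowly with its parameter. The difficulty is that a small change in a greedy coloring may
spread through the whole graph. We stop it within a bounded distance, one color at a time,
with the help of a spare color. Related devices appear in Albertson's work on extending
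precolorings~\cite{Al}, in the recoloring argument of Bousquet and Heinrich~\cite{BH}, and
in Csaba's embedding of separable graphs~\cite{Cs}, where color classes are permuted on
small pieces and then reassigned one by one near the separator. Our graphs need not have
small separators. We cut them instead by a pigeonhole argument over the lengths of the
edges, of the kind used for depth reduction by Erd\H{o}s, Graham and
Szemer\'edi~\cite{EGSz} and by Valiant~\cite{Va}.

Section~\ref{tools} collects the tools. Theorems~\ref{main} and~\ref{split} are proved in
Section~\ref{proofs}, and Section~\ref{examples} contains the two examples.

\section{Tools for the proof}\label{tools}

From now on $q=p^a$ for a prime $p$, and $\Gamma=(\mathbb{Z}_p)^a$, written additively.

\begin{definition}[Parameter space]
For $m\ge1$ let $E=E_m$ be the set of functions
$x:\{0,\ldots,m\}\times\Gamma\to[0,1]$ whose values sum to $1$, and for which every $j$ has
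at most one $g$ with $x(j,g)>0$. The group acts on $E$ by $(hx)(j,h+g)=x(j,g)$. A pair
$(j,g)$ is {\rm heavy} at $x$ if $x(j,g)\ge1/(m+1)$.
\end{definition}

Thus $E$ is the join of $m+1$ copies of $\Gamma$. It is a finite simplicial complex of
dimension $m$, it is $(m-1)$-connected, and $\Gamma$ acts on it freely and simplicially. We
measure distances in $E$ by the maximum norm. Every point has a heavy pair, since at most
$m+1$ of its coordinates are positive.

We use the following generalization of the Borsuk--Ulam theorem. This is the only place
where $q$ has to be a prime power.

\begin{theorem}[\"Ozaydin~\cite{O}, Volovikov~\cite{Vo}]\label{B-U}
Let $\Gamma$ act linearly on a real vector space $W$ of dimension $m$, with no nonzero
vector fixed by all of $\Gamma$. Then every continuous map $\Phi:E_m\to W$ satisfying
$\Phi(hx)=h\Phi(x)$ for all $h$ and $x$ has a zero.
\end{theorem}

By a {\it subdivision} of $E$ we mean a complex $T$ obtained by taking the barycentric
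subdivision one or more times. The {\it carrier} of $x\in E$ is the set of vertices of $T$
at which $x$ has a positive barycentric coordinate. The {\it star} $\St(y)$ of a vertex $y$
is the set of points whose carrier contains $y$. It is an open neighborhood of $y$. Each
vertex of $T$ is the barycenter of a simplex of the preceding complex, and we call the
dimension of that simplex its {\it type}. The next facts are standard; the last one follows
from the Lebesgue number lemma.

\begin{fact}\label{subdivision}
The group $\Gamma$ acts simplicially on $T$ and preserves types. The vertices in a carrier
have distinct types from $\{0,\ldots,m\}$. Given an open cover of $E$, we can choose $T$ so
that every star lies in a member of the cover and has diameter less than $1/(m+1)$.
\end{fact}

Let $H$ be a $(q-1)$-degenerate graph of order $n$. A given vertex can be reached by an
increasing path of length at most $\rho$ from at most $\sum_{i\le\rho}(q-1)^i\le q^\rho$
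vertices. This gives the first of the following two bounds, and the second is immediate.

\begin{fact}\label{balls}
For every $\rho\ge0$ we have $\sum_v b_\rho(v)\le q^\rho n$, and
$b_\rho(v)\le(\Delta(H)+1)^\rho$ for every $v$.
\end{fact}

Our colors will be the elements of $\Gamma$ and a spare color $*$. We put $h+*=*$ for
$h\in\Gamma$. A {\it list} is a sequence of $q$ distinct colors. If every vertex has a list,
we color the vertices in order, giving each the first color of its list which does not
appear on its parents. There are at most $q-1$ parents, so this {\it greedy coloring}
exists and is proper.

Fix an enumeration $e_1,\ldots,e_q$ of $\Gamma$. For $g\in\Gamma$ and $1\le s\le q+1$ let
$\Lambda(g,s)$ be the list obtained by deleting the $s$th entry of
$$(g+e_1,\ g+e_2,\ \ldots,\ g+e_q,\ *).$$
In particular, $\Lambda(g,q+1)$ does not contain the spare color.

\begin{definition}[Partial agreement]
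Let $g\in\Gamma$ and $0\le s\le q$. Two colors are {\rm $(g,s)$-equivalent} if they are
equal, or if neither belongs to $\{g+e_1,\ldots,g+e_s\}$.
\end{definition}

Any two colors are $(g,0)$-equivalent. The relation gets stronger as $s$ grows, and for
$s=q$ it is equality. The following observation lets us gain one color of agreement in each
generation.

\begin{lemma}\label{step}
Let $1\le s\le q$, and let $f$ and $f'$ be two greedy colorings in both of which $v$ has the
list $\Lambda(g,s)$. If $f(u)$ and $f'(u)$ are $(g,s-1)$-equivalent for every parent $u$ of
$v$, then $f(v)$ and $f'(v)$ are $(g,s)$-equivalent.
\end{lemma}

\noindent{\bf Proof:}
Each of the colors $g+e_1,\ldots,g+e_{s-1}$ appears on a parent of $v$ in $f$ if and only if
it does so in $f'$. If one of them does not appear, then $v$ gets the first such color in
both colorings. Otherwise $v$ gets none of them in either coloring. It does not get $g+e_s$
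either, since this color is not on its list. \qedf

\section{Proof of Theorems~\ref{main} and~\ref{split}}\label{proofs}

The proof has four steps.

\begin{itemize}
\item[](1) Cut $H$ into layers, and the layers into much smaller blocks, so that few edges
join different blocks of the same layer.
\item[](2) Layer by layer, construct a coloring $f_x$ for every $x\in E$, so that nearby
points give almost the same coloring.
\item[](3) Use Theorem~\ref{B-U} to find a balanced coloring in this family. This proves
Theorem~\ref{split}.
\item[](4) Move the surplus vertices to the spare color. This proves Theorem~\ref{main}.
\end{itemize}

In the first three steps $q,r,\varepsilon$ and $H$ are as in Theorem~\ref{split}, and we
set
$$m=r(q-1),\qquad R=(m+1)q,\qquad \eta=\frac{\varepsilon}{2q},\qquad E=E_m.$$

\subsection{Decomposition of $H$}\label{decomposition}

\begin{lemma}\label{layers}
There exist $0<\beta\le 1/2$ and $n_0$, depending only on $q$, $m$ and $\eta$, for which
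the following holds. If $n>n_0$ and $\Delta(H)\le n^\beta$, then $V(H)$ can be partitioned
into consecutive intervals $Y_1,\ldots,Y_L$, called {\rm layers}, and each layer into
intervals, called {\rm blocks}, so that
\begin{itemize}
\item[]{\rm (i)} $|B_{R+1}(S)|\le\eta n$, where $S$ is the set of vertices having a parent
in the same layer but in a different block;
\item[]{\rm (ii)} $|B_{LR+1}(D)|\le\eta n/(m+1)^L$ for every block $D$.
\end{itemize}
\end{lemma}

\noindent{\bf Proof:}
Let $K=\lceil q^{R+2}/\eta\rceil$ and $L_0=1$. For $i\ge0$ define
$$\rho_i=L_iR+1,\qquad \eta_i=\frac{\eta}{(m+1)^{L_i}},\qquad
L_{i+1}=L_i+\left\lceil\frac{2q^{\rho_i}}{\eta_i}\right\rceil.$$
Put $\beta=1/(2\rho_K)$. By Fact~\ref{balls}, if $n$ is large enough, then for all $i\le K$
and all $v$ we have
$$b_{\rho_i}(v)\le 2^{\rho_K}\sqrt n\le\eta_in/2.$$

We construct partitions ${\cal P}_0,\ldots,{\cal P}_K$ of $V(H)$ into intervals, each
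refining the previous one, with $|{\cal P}_i|\le L_i$. Let ${\cal P}_0=\{V(H)\}$. Given
${\cal P}_i$, let $b_{\rho_i}(v)$ be the weight of $v$. Scan each part of ${\cal P}_i$ from
left to right, closing the current interval as soon as its weight reaches $\eta_in/2$ or the
part ends. The resulting intervals form ${\cal P}_{i+1}$. All of them have weight at most
$\eta_in$, and at most $L_i$ of them have weight below $\eta_in/2$. The total weight is at
most $q^{\rho_i}n$, hence $|{\cal P}_{i+1}|\le L_{i+1}$.

For $0\le i<K$ let $S_i$ be the set of vertices having a parent in the same part of
${\cal P}_i$ but in a different part of ${\cal P}_{i+1}$. A given parent has this property
for at most one $i$, so a vertex belongs to at most $q-1$ of the sets $S_i$. Therefore
$$\sum_{i=0}^{K-1}|B_{R+1}(S_i)|\le(q-1)\sum_vb_{R+1}(v)\le q^{R+2}n,$$
and $|B_{R+1}(S_i)|\le\eta n$ for some $i$. Take the parts of ${\cal P}_i$ as layers and the
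parts of ${\cal P}_{i+1}$ as blocks. Then (i) holds. Since $L\le L_i$, every block satisfies
$$|B_{LR+1}(D)|\le\sum_{v\in D}b_{\rho_i}(v)\le\eta_in\le\eta n/(m+1)^L,$$
which is (ii). \qedf

Fix such a decomposition, and write $V_t=Y_1\cup\cdots\cup Y_t$, with $V_0=\emptyset$. We
call a set $U\subset V_t$ {\it $t$-small} if $U\subset B_{tR}(M)$ for some union $M$ of at
most $(m+1)^t-1$ blocks.

\subsection{Assigning lists to the vertices of $H$}\label{assigning}

Around a set $M$ of vertices we consider $m+1$ {\it shells}. For $0\le j\le m$ the $j$th
shell consists of the vertices $v$ with $jq<\dist(M,v)\le(j+1)q$. The number
$$\lambda_j(M,v)=\min\bigl\{q,\ \max\{0,\ \dist(M,v)-jq\}\bigr\}$$
tells how much of the $j$th shell has been crossed on arriving at $v$. It is $0$ before the
shell and $q$ beyond it.

For $y\in E$ and $U\subset V(H)$ we define a list $\Lambda_{y,U}(v)$ for every vertex $v$.

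\begin{itemize}
\item If $\dist(S\cup U,v)=jq+s$ with $0\le j\le m$ and $1\le s\le q$, and $y(j,g)>0$ for
some $g$, then $\Lambda_{y,U}(v)=\Lambda(g,s)$.
\item In all other cases $\Lambda_{y,U}(v)=\Lambda(g_0,q+1)$, where $(j_0,g_0)$ is the pair
with $y(j_0,g_0)>0$ and $j_0$ least possible.
\end{itemize}

Replacing $y$ by $hy$ adds $h$ to every entry of every list. The spare color occurs only in
lists of vertices of $B_R(S\cup U)$.

Informally, each positive coordinate of $y$ turns one shell into a barrier which stops the
changes coming from $S\cup U$. The other shells may be switched on and off as the parameter
moves, but the shell of a heavy pair stays in place. The next definition records what this
guarantees.

\begin{definition}\label{control}
Assume that a coloring $f_x$ of $V_t$ is given for every $x\in E$. A set $U\subset V_t$
{\rm controls} $\Omega\subset E$ if the following hold for all $v\in V_t\setminus U$ and all
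$x,x'\in\Omega$:
\begin{itemize}
\item[]{\rm (a)} $f_x(v)$ and $f_{x'}(v)$ are $(g,\lambda_j(S,v))$-equivalent whenever
$(j,g)$ is heavy at some point of $\Omega$;
\item[]{\rm (b)} if $v\notin B_R(S)$, then $f_x(v)\ne *$.
\end{itemize}
\end{definition}

If $U$ controls $\Omega$, then it controls every subset of $\Omega$. If in addition
$f_{hx}=h+f_x$ for all $h$ and $x$, then $U$ also controls every translate $h\Omega$.

\begin{lemma}\label{family}
For every $0\le t\le L$ there are greedy colorings $f_x$ of $H[V_t]$, one for each $x\in E$,
such that $f_{hx}=h+f_x$ for all $h$ and $x$, and every point of $E$ has an open
neighborhood controlled by a $t$-small set.
\end{lemma}

\noindent{\bf Proof:}
We use induction on $t$. For $t=0$ the empty set controls $E$. Let $t\ge1$, and assume that
the colorings have been defined on $V_{t-1}$.

\medskip
\noindent{\it Extending the colorings.}
By Fact~\ref{subdivision} there is a subdivision $T$ in which every star $\St(y)$ has
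diameter less than $1/(m+1)$ and is controlled by a $(t-1)$-small set $U_y$. Choosing $U_y$
for one vertex of each orbit, we may assume that $U_{hy}=U_y$.

For $x\in E$ let $\sigma_i(x)$ be the sum of the barycentric coordinates of $x$ at the
vertices of type at most $i$. These functions are continuous and $\Gamma$-invariant, and
$$0=\sigma_{-1}(x)\le\sigma_0(x)\le\cdots\le\sigma_m(x)=1.$$
Assign distinct numbers $\theta_D\in(0,1)$ to the blocks $D$ of $Y_t$. For a block $D$ and
a point $x$ there is a unique $i$ with
$$\sigma_{i-1}(x)<\theta_D\le\sigma_i(x).$$
The carrier of $x$ then contains exactly one vertex of type $i$, which we denote by
$y_D(x)$. Give each $v\in D$ the list $\Lambda_{y,U_y}(v)$, where $y=y_D(x)$, and extend
$f_x$ greedily to $Y_t$. Since $y_D(hx)=hy_D(x)$ and $U_{hy}=U_y$, we still have
$f_{hx}=h+f_x$.

\medskip
\noindent{\it Choosing the neighborhood.}
Fix $z\in E$, and let $P$ be its carrier. Call a block $D$ of $Y_t$ {\it critical} if
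$\theta_D=\sigma_i(z)$ for some $i$. Only $0\le i\le m-1$ can occur, so there are at most
$m$ critical blocks. For any other block both inequalities defining $y_D(z)$ are strict,
and so they remain true near $z$. Hence $z$ has an open neighborhood $\Omega$ such that
\begin{itemize}
\item $\Omega\subset\St(y)$ for every $y\in P$;
\item $y_D(x)=y_D(z)$ for all $x\in\Omega$ and all non-critical blocks $D$ of $Y_t$;
\item every pair which is heavy at some point of $\Omega$ is heavy at $z$.
\end{itemize}
Let $U$ be the union of the critical blocks and of the sets $B_R(U_y)\cap V_t$, $y\in P$.
Since $|P|\le m+1$ and
$$m+(m+1)\bigl((m+1)^{t-1}-1\bigr)=(m+1)^t-1,$$
the set $U$ is $t$-small.

\medskip
\noindent{\it Checking that $U$ controls $\Omega$.}
For $v\in V_{t-1}\setminus U$ conditions (a) and (b) hold by induction, because
$U_y\subset U$ and $\Omega\subset\St(y)$ for any $y\in P$. The remaining vertices of
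$V_t\setminus U$ lie in non-critical blocks.

Let $D$ be a non-critical block of $Y_t$, and put $y=y_D(z)$ and $M=S\cup U_y$. Throughout
$\Omega$ the vertices of $D$ have the lists $\Lambda_{y,U_y}$. If $v\in D\setminus U$ and
$v\notin B_R(S)$, then $v\notin B_R(M)$, so the list of $v$ does not contain $*$. This
proves (b).

For (a), let $x,x'\in\Omega$, and let $(j,g)$ be heavy at $z$. Both $y$ and $z$ lie in
$\St(y)$, whose diameter is less than $1/(m+1)$. Thus $y(j,g)>0$. We claim that
\begin{equation}\label{claim}
\mbox{$f_x(v)$ and $f_{x'}(v)$ are $(g,\lambda_j(M,v))$-equivalent for all
$v\in V_{t-1}\cup D$.}
\end{equation}
If $v\in U_y$, then $\lambda_j(M,v)=0$ and there is nothing to prove. If
$v\in V_{t-1}\setminus U_y$, then (\ref{claim}) holds since $U_y$ controls $\St(y)$ and
$\lambda_j(M,v)\le\lambda_j(S,v)$.

For $v\in D$ we argue by induction along the order. We may assume that $\dist(M,v)>jq$, as
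otherwise $\lambda_j(M,v)=0$. In particular $v\notin S$, so every parent $u$ of $v$ lies in
$V_{t-1}\cup D$, and (\ref{claim}) is already known for $u$. Moreover,
$\dist(M,u)\ge\dist(M,v)-1$. There are two cases.
\begin{itemize}
\item If $\dist(M,v)=jq+s$ with $1\le s\le q$, then the list of $v$ is $\Lambda(g,s)$, and
$\lambda_j(M,u)\ge s-1$ for every parent $u$. Lemma~\ref{step} gives (\ref{claim}).
\item If $\dist(M,v)>(j+1)q$, then $\lambda_j(M,u)=q$, so $f_x(u)=f_{x'}(u)$ for every
parent $u$. The list of $v$ is the same in the two colorings, hence $f_x(v)=f_{x'}(v)$.
\end{itemize}
This proves (\ref{claim}). Finally, if $v\in D\setminus U$, then
$\dist(U_y,v)>R\ge(j+1)q$, and so $\lambda_j(M,v)=\lambda_j(S,v)$. Thus (\ref{claim})
gives (a). \qedf

\subsection{Balancing the color classes}\label{balancing}

We now prove Theorem~\ref{split}, with $\beta$ and $n_0$ taken from Lemma~\ref{layers}. Let
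$f_x$ be the colorings of $H$ given by Lemma~\ref{family} for $t=L$. Choose a subdivision
$T$ in which every star $\St(y)$ is controlled by an $L$-small set $U_y$, and put
$Q_y=B_R(S)\cup U_y$. By Lemma~\ref{layers},
\begin{equation}\label{size}
|Q_y|\le|B_1(Q_y)|\le|B_{R+1}(S)|+(m+1)^L\max_D|B_{LR+1}(D)|\le2\eta n.
\end{equation}
If $v\notin Q_y$, then $\lambda_j(S,v)=q$ for all $j$. Some pair is heavy at $y$, so
Definition~\ref{control} yields
\begin{equation}\label{constant}
f_x(v)=f_y(v)\ne *\qquad\mbox{for all $x\in\St(y)$ and $v\notin Q_y$.}
\end{equation}

For $1\le i\le r$ and $g\in\Gamma$ let $F_{i,g}(x)=|A_i\cap f_x^{-1}(g)|$. Let
$\widetilde F_{i,g}$ be the continuous function which equals $F_{i,g}$ at the vertices of
$T$ and is affine on every simplex. A point $x$ lies in the star of each vertex of its
carrier. Hence (\ref{size}) and (\ref{constant}) give
\begin{equation}\label{close}
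|\widetilde F_{i,g}(x)-F_{i,g}(x)|\le2\eta n.
\end{equation}
They also show that each $f_y$ uses the spare color at most $2\eta n$ times. So the mean
$\mu_i(x)=\frac1q\sum_g\widetilde F_{i,g}(x)$ satisfies
\begin{equation}\label{mean}
\bigl|\mu_i(x)-|A_i|/q\bigr|\le 2\eta n/q\le\eta n.
\end{equation}

Let $W$ be the space of real arrays $(w_{i,g})$ with $\sum_gw_{i,g}=0$ for every $i$, and
let $\Gamma$ act on it by $(hw)_{i,h+g}=w_{i,g}$. The dimension of $W$ is $r(q-1)=m$, and
only the zero array is fixed by all of $\Gamma$. Define $\Phi:E\to W$ by
$$\Phi(x)_{i,g}=\widetilde F_{i,g}(x)-\mu_i(x).$$
This map is continuous, and $\Phi(hx)=h\Phi(x)$ because $f_{hx}=h+f_x$. By
Theorem~\ref{B-U} there is an $x$ with $\Phi(x)=0$.

Let $Z=f_x^{-1}(*)$ and $C_j=f_x^{-1}(e_j)$. By (\ref{close}) and (\ref{mean}),
$$\bigl|\,|A_i\cap C_j|-|A_i|/q\,\bigr|\le3\eta n\le\varepsilon n.$$
If $y$ is in the carrier of $x$, then $Z\subset Q_y$ by (\ref{constant}). A neighbor of $Z$
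either belongs to $B_1(Q_y)$ or is a parent of a vertex of $Q_y$. Therefore
$$|Z\cup N(Z)|\le|B_1(Q_y)|+(q-1)|Q_y|\le2q\eta n=\varepsilon n.$$
This proves Theorem~\ref{split}. \qedf

\subsection{Making the coloring equitable}\label{finishing}

It remains to deduce Theorem~\ref{main}. Throughout, $n$ is sufficiently large in terms
of~$q$.

First let $k=q+1$. Since $H$ is $q$-colorable, it has an independent set $J$ with
$|J|\ge n/q$. Apply Theorem~\ref{split} with
$$A_1=V(H),\qquad A_2=J,\qquad \varepsilon=\frac{1}{4q^2(q+1)},$$
and denote by $\beta_1\le 1/2$ the exponent that it provides. Fix integers
$n_1,\ldots,n_{q+1}\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$ with sum $n$. For $j\le q$
the surplus $s_j=|C_j|-n_j$ satisfies
$$\left|s_j-\frac{n}{q(q+1)}\right|\le\varepsilon n+1\le2\varepsilon n.$$
In particular $s_j\ge0$. On the other hand,
$$|(C_j\cap J)\setminus N(Z)|\ge\frac{n}{q^2}-2\varepsilon n
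=\frac{n}{q(q+1)}+2\varepsilon n\ge s_j.$$
For every $j\le q$ choose $s_j$ vertices of $(C_j\cap J)\setminus N(Z)$, and move all the
chosen vertices to $Z$. They belong to the independent set $J$ and have no neighbors in the
original set $Z$, so the enlarged class is independent. The classes now have sizes
$n_1,\ldots,n_{q+1}$, as required.

For larger $k$ we take $\beta=\beta_1/2$. If $k\ge16q$, then Theorem~\ref{K-N-P} applies,
since $H$ is $q$-degenerate and $n^\beta\le n/15$. So let $q+1<k<16q$, and fix
$n_1,\ldots,n_k\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$ with sum $n$. We successively
remove independent sets of sizes $n_k,n_{k-1},\ldots,n_{q+2}$. This is possible: before each
removal the remaining graph is $q$-colorable and has at least $(q+2)\lfloor n/k\rfloor$
vertices, so it has an independent set of size at least
$(1+2/q)\lfloor n/k\rfloor\ge\lceil n/k\rceil$.

We are left with a $(q-1)$-degenerate graph of order $n'=n_1+\cdots+n_{q+1}\ge\sqrt n$. Its
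maximum degree is at most $n^\beta\le(n')^{\beta_1}$, so by the first case it has an
equitable $(q+1)$-coloring. As $n'/(q+1)$ lies between $\lfloor n/k\rfloor$ and
$\lceil n/k\rceil$, so do the sizes of its classes. Together with the removed sets they form
an equitable $k$-coloring of $H$. \qedf

\section{On the number of colors and the maximum degree}\label{examples}

We first show that $d+1$ colors are not enough, even for bounded degree. This completes the
proof of Corollary~\ref{kappa}.

\begin{proposition}\label{lower}
For all $d\ge1$ and $\ell\ge2$ there is a $d$-degenerate graph of order $(d+2)\ell$ and
maximum degree at most $2d+1$ which has no equitable $(d+1)$-coloring.
\end{proposition}

\noindent{\bf Proof:}
Take vertices $u_1,\ldots,u_{(d+1)\ell}$, and join $u_i$ to $u_j$ if $0<|i-j|\le d$. For
$0\le i<\ell$ add a vertex $w_i$ adjacent to $u_{(d+1)i+1},\ldots,u_{(d+1)i+d}$. This graph
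is $d$-degenerate and its degrees are at most $2d+1$. Any $d+1$ consecutive vertices $u_j$
form a clique. Hence in a proper $(d+1)$-coloring their colors repeat with period $d+1$, and
every $w_i$ has the color of $u_{d+1}$. One class has $2\ell$ vertices, while the others
have $\ell$. \qedf

Next we show that for $d\ge3$ the bound $d+2$ fails for graphs of sublinear maximum degree,
in contrast with the case of trees.

\begin{proposition}\label{largedegree}
For every fixed $d\ge3$ there are $d$-degenerate graphs of arbitrarily large order $n$ and
maximum degree $O(n^{1-1/d})$ which have no equitable $(d+2)$-coloring.
\end{proposition}

\noindent{\bf Proof:}
Join every vertex of a $K_d$ to every vertex of an independent set $X$ of size $2\ell$. For
each $d$-element subset of $X$ add a new vertex adjacent to exactly this subset. The graph
is $d$-degenerate, its order is $n=d+2\ell+\binom{2\ell}{d}$, and its maximum degree is
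$O(\ell^{d-1})=O(n^{1-1/d})$.

A proper $(d+2)$-coloring uses at most two colors on $X$, so some color $c$ appears on at
least $\ell$ vertices of $X$. A new vertex can have color $c$ only if its subset avoids
these vertices. Thus the class of $c$ has at most
$2\ell+\binom{\ell}{d}=(2^{-d}+o(1))n$ elements. Since $2^d>d+2$, this is less than
$\lfloor n/(d+2)\rfloor$ for large $\ell$. \qedf

We expect that $\kappa(d)=d+2$ for every $d$. The first case not settled by
Theorem~\ref{main} is $d=5$, where we get $7\le\kappa(5)\le8$.

\end{document}
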